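\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Functional identities without degree restrictions]{Functional identities on sets of matrices and on algebras with involution}
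\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the functional identities $\sum_{k\in K}F_k(\ol x_m^k)x_k=\sum_{l\in L}x_lG_l(\ol x_m^l)$, with arbitrary functions, on all $2$-transitive subsets of a central simple algebra. These are exactly the subsets on which every solution comes from standard solutions and one-sided identities of the algebra. We also solve the corresponding identities with involution, where one new family of solutions appears. No restriction is placed on the number of variables or on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of a ring $A$. Much of the theory of functional identities \cite{FIbook,Bre23} rests on the equation
\begin{equation}\label{e1}
\sum_{k\in K}F_k(\ol x_m^k)x_k=\sum_{l\in L}x_lG_l(\ol x_m^l)\quad\text{for all }x_1,\dots,x_m\in S.
\end{equation}
Here $K,L\subseteq\N_m=\{1,\dots,m\}$, the tuple $\ol x_m^k$ is $(x_1,\dots,x_m)$ with $x_k$ omitted, and the unknowns are functions $F_k,G_l:S^{m-1}\to A$. In applications to Lie and Jordan maps, $S$ is typically a Lie ideal, or the set of skew or symmetric elements. The last two cases are treated through the variant of \eqref{e1} in which the $x_k^*$ occur along with the $x_k$.

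By theorems of Beidar \cite{Bei} and of Beidar and Martindale \cite{BM}, these identities have only the obvious, or \emph{standard}, solutions in a prime ring whose degree is large compared with $|K|$ and $|L|$. In small degree other solutions exist. After the work on identities in one variable \cite{BS14} and on quasi-identities \cite{BPS}, Bre\v sar and \v Spenko \cite[Theorem 4.7]{BS} proved by a Gr\"obner basis computation that every multilinear solution of \eqref{e1} on $S=A=M_n(\F)$ is \emph{standard modulo one-sided identities}. They also derived all multilinear one-sided identities of $M_n(\F)$ from the Cayley-Hamilton identity \cite[Theorem 3.4]{BS}. We know of no extension of their description to Lie ideals, to skew or symmetric elements, or to identities with involution.

The present paper gives such extensions, for arbitrary functions and for a central simple algebra $A$ of degree $n\ge2$ over any field. Theorem \ref{main1} determines the exact range of the Bre\v sar--\v Spenko theorem. All solutions on $S$ come from standard solutions and one-sided identities of $A$ if and only if, over the algebraic closure, no nonzero matrix of rank at most two is orthogonal to $S$. The trace zero matrices qualify when $n\ge3$, and so does a general subspace of dimension as small as $4n-4$. With an involution of the first kind the analogous statement is false. Theorem \ref{main2} shows that a single new family, the \emph{adjugate solutions}, accounts for the failure, and it tells for precisely which identities this family is needed. As applications, we remove the degree restrictions from the theorems of Beidar and Beidar--Martindale by describing the additional solutions, and we improve the known bound for the $d$-freeness of Lie ideals.

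The idea of regarding solutions as syzygies is taken from \cite{BS}. We compute these syzygies with complexes of line bundles on $\PP^{n-1}\times\PP^{n-1}$, in the spirit of the geometric technique of Kempf, Lascoux and Weyman \cite{Wey}.

Section \ref{s2} contains an elementary reduction to multilinear functions and a cohomological lemma. Identities on subsets are treated in Section \ref{s3}, and identities with involution in Section \ref{s4}. The main proofs of these two sections are independent of each other, and each section closes with applications.

\section{Solutions and linear complexes}\label{s2}

Until Subsection \ref{subprime}, $A$ is a central simple algebra of dimension $n^2\geq 4$ over a field $\F$, $S$ is a nonempty subset of $A$, and $U$ is the linear span of $S$.

\subsection{Standard and one-sided solutions}
We use a notation which covers involutions as well. A \emph{letter} is one of the symbols $x_k$ or, if $A$ has an involution, $x_k^*$. In both cases $x_k$ is called its variable. For sets of letters $K,L$ consider the identity
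\begin{equation}\label{e2}
\sum_{\eta\in K}F_\eta\,\eta=\sum_{\xi\in L}\xi\,G_\xi\quad\text{for all }x_1,\dots,x_m\in S,
\end{equation}
where the $A$-valued function attached to a letter does not depend on the variable of this letter. Without starred letters, \eqref{e2} is \eqref{e1}. A solution is \emph{standard} if
\[
F_\eta=\sum_{\xi\in L}\xi\,p_{\eta\xi}+\lambda_\eta,\qquad
G_\xi=\sum_{\eta\in K}p_{\eta\xi}\,\eta+\lambda_\xi .
\]
Here $p_{\eta\xi}$ is $A$-valued, is independent of the variables of $\eta$ and $\xi$, and is zero if these variables coincide. The function $\lambda_\xi$ is central-valued, is independent of the variable of $\xi$, and is zero unless $\xi\in K\cap L$.

A solution is \emph{one-sided} if all $F_\eta$ or all $G_\xi$ vanish. As in \cite{BS}, a sum of a standard solution and one-sided solutions is called \emph{standard modulo one-sided identities}.

\subsection{Reduction to multilinear functions}\label{subred}
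In this subsection the involution, if there is one, is $\F$-linear.

\begin{lemma}\label{red}
Every solution of \eqref{e2} on $S$ is a finite sum of solutions $\mu\Psi$ of the following form. For some $M\subseteq\N_m$, $\Psi$ is a multilinear solution on $U$ involving only the variables $x_j$, $j\in M$, and their letters, and $\mu$ is an $\F$-valued function of the other variables.
\end{lemma}

\begin{proof}
Let $E$ be the vector space with basis $S$, and $\pi:E\to U$ the natural surjection. A solution $\Phi$ on $S$ is the same as a multilinear solution on $E$, the letters being evaluated through $\pi$. Choose a splitting $E=U\oplus\ker\pi$ and write $x=x'+x''$ accordingly.

Given $M$, substitute $x_j'$ for $x_j$ if $j\in M$, and $x_j''$ if $j\notin M$. The letters of the latter variables become zero, so we may replace the functions attached to them by zero. This gives a solution $\Phi^M$, and $\Phi=\sum_M\Phi^M$ by multilinearity. When the $x_j$ with $j\notin M$ are fixed, $\Phi^M$ is a multilinear solution on $U$ in the remaining variables. Such solutions form a finite dimensional space, and we expand $\Phi^M$ in a basis of this space.
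\end{proof}

\begin{remark}\label{flat}
In the other direction, choose a basis of $U$ inside $S$. Replace each function by the multilinear function which agrees with it on tuples of basis elements. This operation preserves solutions, standard solutions and one-sided solutions, and it fixes multilinear functions. In particular, a multilinear solution that is standard modulo one-sided identities has such a decomposition with multilinear terms.
\end{remark}

All spaces of multilinear solutions considered below are built from kernels and images of linear maps that commute with extension of scalars. In statements about them we may therefore assume that $\F$ is algebraically closed and $A=\operatorname{End}(V)$, $\dim V=n$. We do so whenever sheaves are used.

\subsection{Linear complexes}
Let $X=\PP^{n-1}\times\PP^{n-1}$. Projective spaces parametrize lines, and $\Gamma$ denotes global sections. A bounded chain complex $\cK$ on $X$ will be called \emph{linear} if
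\[
\cK_i=\bigoplus_{a+b=i,\ a,b\ge0}K_{ab}\otimes\cO(1-a,1-b)
\]
with finite dimensional spaces $K_{ab}$. A nonzero map between these line bundles cannot increase $a$ or $b$. Hence the summands with $a=0$ form a linear subcomplex $\cK'$, and those with $b=0$ form a linear subcomplex $\cK''$. For the same reason a morphism of linear complexes is given by linear maps between the corresponding spaces $K_{ab}$. Put
\[
\Sol(\cK)=\ker(\Gamma\cK_1\to\Gamma\cK_0),\qquad
\St(\cK)=\operatorname{im}(\Gamma\cK_2\to\Gamma\cK_1).
\]
We write $\cH_q(\cK)$ for the homology sheaves and $\HH_i(\cK)$ for the hypercohomology group $\HH^{-i}(X,\cK)$. The complex is \emph{acyclic} if $\cH_q(\cK)=0$ for $q>0$. In that case $\HH_i(\cK)=0$ for $i>0$.

\begin{lemma}\label{key}
Let $\cK$ be a linear complex.
\begin{enumerate}
\item[(a)] $\HH_i(\cK)=0$ for $i<0$, and $\HH_0(\cK)=\operatorname{coker}(\Gamma\cK_1\to\Gamma\cK_0)$.
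\item[(b)] The natural map $\theta:\Sol(\cK)/\St(\cK)\to\HH_1(\cK)$ is onto.
\item[(c)] If $\cL\to\cK$ is a surjection of linear complexes, for instance the identity, then $\ker\theta$ lies in the image of $\Sol(\cL')\oplus\Sol(\cL'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the spectral sequence $E_1^{-i,p}=H^p(\cK_i)\Rightarrow\HH_{i-p}(\cK)$. For $p>0$, the K\"unneth formula shows that $H^p(\cO(1-a,1-b))$ can be nonzero only if
\[
p=n-1,\ \max\{a,b\}\ge n+1,\qquad\text{or}\qquad p=2n-2,\ \min\{a,b\}\ge n+1.
\]
Thus all nonzero terms outside the row $p=0$ have $i-p\ge2$, which gives (a) and (b). The only such term with $i-p=2$ is
\begin{equation}\label{top}
H^{n-1}(\cK_{n+1})=H^{n-1}(\cK'_{n+1})\oplus H^{n-1}(\cK''_{n+1}).
\end{equation}
The differentials $d_r$, $r<n$, vanish on it because their targets are zero. So $d_n$ induces a surjection $H^{n-1}(\cK_{n+1})\to\ker\theta$, natural in $\cK$. By \eqref{top}, the morphism $\cL'\oplus\cL''\to\cK$ is onto on $H^{n-1}$ of the terms of degree $n+1$. Now (c) follows by naturality.
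\end{proof}

\section{Functional identities on subsets}\label{s3}

Identify $A\otimes\ol\F$ with $M_n(\ol\F)$ and set
\[
S^\perp=U^\perp=\{a\in M_n(\ol\F)\mid \tr(ax)=0\text{ for all }x\in S\}.
\]
We call $S$ \emph{$r$-transitive} if $S^\perp$ contains no nonzero matrix of rank at most $r$. This is the usual $r$-transitivity of the space $U\otimes\ol\F$: any $r$ independent vectors can be sent to any $r$ vectors by one of its elements (see \cite{DMR}).

\subsection{A complex representing the identity}
Let $X=\PP(V^*)\times\PP(V)$, with points represented by pairs $(\alpha,v)$. We treat elements of $V^*$ as rows and elements of $V$ as columns. Consider the complex
\[
\cC_U:\quad\cO(-1,-1)\longrightarrow \bigl(V^*\otimes\cO(0,-1)\bigr)\oplus \bigl(V\otimes\cO(-1,0)\bigr)\longrightarrow U^*\otimes\cO
\]
in degrees $2,1,0$, whose maps at the point $(\alpha,v)$ are
\begin{equation}\label{fibre}
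1\mapsto(\alpha,v),\qquad(\beta,u)\mapsto\bigl(x\mapsto\beta xv-\alpha xu\bigr).
\end{equation}
Fix $K,L\subseteq\N_m$. For $k\in\N_m$ let $\cC_{U,k}$ be the subcomplex which consists of $U^*\otimes\cO$, of $V^*\otimes\cO(0,-1)$ if $k\in K$, of $V\otimes\cO(-1,0)$ if $k\in L$, and of $\cO(-1,-1)$ if $k\in K\cap L$. Then
\[
\cK_U=\cC_{U,1}\otimes\dots\otimes\cC_{U,m}\otimes\cO(1,1)
\]
is a linear complex. Restriction of functions gives a surjection $\cK_A\to\cK_U$.

\begin{lemma}\label{model}
\begin{enumerate}
\item[(a)] $\Sol(\cK_U)$ is the space of multilinear solutions of \eqref{e1} on $U$, and $\St(\cK_U)$ is the space of standard ones. The one-sided ones are the elements of $\Sol(\cK'_U)$ and of $\Sol(\cK''_U)$.
\item[(b)] If $U$ is $1$-transitive, then $\cK'_U$ and $\cK''_U$ are acyclic.
\item[(c)] If $U$ is $2$-transitive, then $\cK_U$ is acyclic and $\cH_0(\cK_U)$ is locally free. This applies in particular to $U=A$.
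\end{enumerate}
\end{lemma}

\begin{proof}
(a) A section in degree $0$ has the form $\alpha Hv$ for a unique multilinear $H:U^m\to A$. A section in degree $1$ is a family of rows $\alpha F_k$, $k\in K$, and columns $G_lv$, $l\in L$, with $F_k,G_l$ multilinear. Its boundary is given by $H=\sum F_kx_k-\sum x_lG_l$.

In degree $2$ only the copies of $\cO(0,0)$ have sections. Those coming from a single index $k\in K\cap L$ have the boundaries $F_k=G_k=\lambda_k$. The others come from $V^*\otimes V$ placed at a pair $k\in K$, $l\in L$, $k\ne l$. Up to a common sign, the boundary of $\beta\otimes u$ is $F_k=x_l(u\beta)$, $G_l=(u\beta)x_k$, and it may be multiplied by any multilinear form in the other variables. These span the standard solutions. The claim on one-sided solutions is clear.

(b), (c) A pair $(\beta,u)$ is killed by the second map in \eqref{fibre} exactly when $v\beta-u\alpha\in U^\perp$. If $U$ is $1$-transitive, this map is therefore injective on $V^*$ and on $V$. If $U$ is $2$-transitive, then $v\beta=u\alpha$ for every pair in the kernel, so the kernel is spanned by $(\alpha,v)$. In each case the relevant tensor factors are exact in positive degrees on every fibre. They are thus locally split resolutions of vector bundles, and so is their tensor product.
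\end{proof}

The next lemma is a converse of (c). Its first step imitates the usual proof of the rigidity of Koszul complexes (cf.\ \cite[Chapter 17]{Eis}).

\begin{lemma}\label{conv}
If $\HH_1(\cC_U^{\otimes m}(1,1))=0$ for all $m\geq 1$, then $U$ is $2$-transitive.
\end{lemma}

\begin{proof}
Put $h_i(a,b)=\HH_i(\cC_U^{\otimes a}\otimes\cC_A^{\otimes b}(1,1))$ for $a,b\ge0$. The exact sequence of complexes $0\to U^\perp\otimes\cO\to\cC_A\to\cC_U\to0$ yields exact sequences
\[
U^\perp\otimes h_i(a,b)\to h_i(a,b+1)\to h_i(a+1,b)\to U^\perp\otimes h_{i-1}(a,b).
\]
Since $h_1(a,0)=0$, induction on $b$ gives $h_1(a,b)=0$ for all $a,b$. By Lemma \ref{model}(c), $h_i(0,b)=0$ for $i\ge1$. Induction on $a$ now gives $h_i(a,b)=0$ for all $i\ge1$. By Lemma \ref{key}(a), the Euler characteristic $\chi_m$ of $\cC_U^{\otimes m}(1,1)$ therefore satisfies
\begin{equation}\label{chi}
\chi_m=\dim h_0(m,0).
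\end{equation}

Define a linear functional $\sigma$ on $\mathbb Z[s,t]$ by $\sigma(s^at^b)=\chi(\cO(1-a,1-b))$. This value is a polynomial of degree $n-1$ in each of $a$ and $b$, so $\sigma$ kills the ideal generated by $(1-s)^n$ and $(1-t)^n$. Write
\[
\dim U-ns-nt+st=\rho+\tau,\qquad\rho=\dim U-2n+1.
\]
Then $\tau$ lies in the ideal $(1-s,1-t)$, and hence
\[
\chi_m=\sigma\bigl((\rho+\tau)^m\bigr)=\sum_{j=0}^{\min\{m,2n-2\}}\binom mj\rho^{m-j}\sigma(\tau^j).
\]
If $\rho\ne0$, this equals $\rho^mp(m)$ for a polynomial $p$ with $p(0)=n^2\neq 0$. As $\chi_m\ge0$ for all $m$, we conclude that $\rho\ge0$. Consequently, $\chi_m<(\rho+1)^m$ for large $m$.

Suppose that $U^\perp$ contains a nonzero matrix of rank at most two. Write it as $v\beta-u\alpha$ with $\alpha,v\ne0$. Then $(\alpha,v)$ and $(\beta,u)$ are independent elements of the kernel of the second map in \eqref{fibre}. The cokernel of this map is dual to $W=\{x\in U\mid \alpha x=0,\ xv=0\}$, so $\dim W\ge\rho+1$. The map $H\mapsto\alpha Hv|_{W^m}$ kills every $\sum F_kx_k-\sum x_lG_l$, and so it induces a surjection $h_0(m,0)\to(W^*)^{\otimes m}$. By \eqref{chi}, $\chi_m\ge(\rho+1)^m$ for all $m$, a contradiction.
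\end{proof}

\subsection{Solving identities on subsets}
We can now prove the first main result. Its special case where $S=A=M_n(\F)$ and the functions are multilinear is, by Remark \ref{flat}, \cite[Theorem 4.7]{BS}.

\begin{theorem}\label{main1}
Let $S$ be a nonempty subset of a central simple algebra $A$ of degree $n\ge2$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $S$ is $2$-transitive.
\item[(ii)] For all $m,K,L$, every solution of \eqref{e1} on $S$ is the sum of a standard solution and restrictions of one-sided solutions on $A$.
\item[(iii)] For all $m,K,L$, every solution of \eqref{e1} on $S$ extends to a solution on $A$.
\end{enumerate}
If $S$ is $1$-transitive, they are also equivalent to:
\begin{enumerate}
\item[(iv)] For all $m,K,L$, every solution of \eqref{e1} on $S$ is standard modulo one-sided identities.
\end{enumerate}
\end{theorem}

\begin{proof}
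(i)$\Rightarrow$(ii). The scalar functions $\mu$ in Lemma \ref{red} can be extended arbitrarily from $S$ to $A$, so it suffices to treat multilinear solutions on $U$. By Lemma \ref{model}(c), $\HH_1(\cK_U)=0$. Lemma \ref{key}(c), applied to $\cK_A\to\cK_U$, and Lemma \ref{model}(a) give the desired decomposition.

Standard solutions extend to $A$, since the functions $p_{kl}$ and $\lambda_k$ can be extended arbitrarily. Hence (ii) implies (iii). It also clearly implies (iv).

For the remaining implications take $K=L=\N_m$, so that $\cK_U=\cC_U^{\otimes m}(1,1)$. By Lemmas \ref{key}(b) and \ref{conv}, it is enough to show that the map $\theta$ of $\cK_U$ is zero.

Assume (iii). Restrict a multilinear solution on $U$ to $S$, and extend it to a solution on $A$. Apply Remark \ref{flat} to this extension, using a basis of $A$ that contains a basis of $U$ chosen from $S$. The result is a multilinear extension of the given solution. So $\Sol(\cK_A)\to\Sol(\cK_U)$ is onto. Since $\HH_1(\cK_A)=0$, naturality gives $\theta=0$.

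Assume (iv), with $S$ $1$-transitive. By Remark \ref{flat},
\[
\Sol(\cK_U)=\St(\cK_U)+\Sol(\cK'_U)+\Sol(\cK''_U).
\]
Since $\HH_1(\cK_U')=\HH_1(\cK_U'')=0$ by Lemma \ref{model}(b), again $\theta=0$.
\end{proof}

For $A=M_n(\F)$, the one-sided solutions in (ii) are given explicitly by Lemma \ref{red} and \cite[Proposition 3.2]{BS}. Thus \eqref{e1} is completely solved on every $2$-transitive set.

\begin{example}\label{ex}
(1) If $U$ contains $[A,A]$, then $S^\perp$ consists of scalar matrices. So $S$ is $2$-transitive if $n\ge3$, in every characteristic.

(2) The matrices of rank at most $r$ form a cone of dimension $r(2n-r)$. Over an algebraically closed field, a general subspace $U$ therefore satisfies (ii) if $\dim U\ge4n-4$, and no subspace of smaller dimension does.

(3) The symmetric matrices, and the trace zero $2\times2$ matrices, are $1$-transitive but not $2$-transitive. Hence (iv) fails for them. See Corollary \ref{skew} for the additional solutions.
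\end{example}

\subsection{An application: $d$-free sets}
The set $S$ is called \emph{$d$-free} \cite{FIbook} if two conditions hold. First, \eqref{e1} has only standard solutions when $|K|,|L|\le d$. Second, when $|K|,|L|\le d-1$, any functions for which $\sum F_kx_k-\sum x_lG_l$ is always central form a standard solution. Because of the Cayley-Hamilton identity $A$ itself is not $(n+1)$-free, so the number $n$ below cannot be increased.

\begin{corollary}\label{free}
Every $2$-transitive subset of $A$ is $n$-free.
\end{corollary}

\begin{proof}
If $|K|,|L|\le n$, then the group \eqref{top} vanishes for $\cK=\cK_U$, so $\theta$ is injective. As $\HH_1(\cK_U)=0$, the first condition follows from Lemma \ref{red}.

Now let $|K|,|L|\le n-1$ and $\sum F_kx_k-\sum x_lG_l=\nu\cdot1$ with $\nu$ scalar-valued. It suffices to show that $\nu=0$. The reductions of Subsection \ref{subred} apply verbatim to the condition of being central, so we may assume that all functions are multilinear on $U$. Then $\nu$ is a section of the degree $0$ term of $\mathcal M=\cK_U(-1,-1)$. The section $\nu\cdot\alpha v$ is a boundary in $\cK_U$, and $\alpha v$ is a nonzero section of $\cO(1,1)$. Since $\cH_0(\mathcal M)$ is locally free, $\nu$ maps to zero in it. The terms of positive degree of the acyclic complex $\mathcal M$ are sums of bundles $\cO(-a,-b)$ with $0\le a,b\le n-1$ and $(a,b)\ne(0,0)$. These have no cohomology. Hence $\Gamma\mathcal M_0\to\Gamma\cH_0(\mathcal M)$ is bijective, and $\nu=0$.
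\end{proof}

\section{Functional identities with involution}\label{s4}

Until Subsection \ref{subprime}, $*$ is an $\F$-linear involution of $A$, and $K,L$ are arbitrary subsets of $\{x_1,x_1^*,\dots,x_m,x_m^*\}$. Put
\[
K^*=\{\eta^*\mid\eta\in K\},\qquad\Omega=L\cap K^*.
\]

\subsection{Adjugate solutions}\label{subadj}
Let $T\subseteq\Omega$ have exactly $n$ elements. For $\xi\in T$ let $c_\xi$ be an $A$-valued multilinear function of the variables occurring in $T$, except that of $\xi$. Suppose that $\delta=\sum_{\xi\in T}\xi c_\xi$ takes only scalar values on $A$. Then also $\delta=\delta^*=\sum c_\xi^*\xi^*$. For any $A$-valued function $b$ of the variables not occurring in $T$, set
\begin{equation}\label{adj}
G_\xi=c_\xi b,\qquad F_{\xi^*}=bc_\xi^*\qquad(\xi\in T),
\end{equation}
and let all other functions be zero. Both sides of \eqref{e2} are then equal to $\delta b$. We call \eqref{adj} an \emph{adjugate solution}. It is modelled on the formula $x\operatorname{adj}(x)b=b\operatorname{adj}(x)^tx^t$. Related factorization problems for the adjugate of one generic matrix were studied by Buchweitz and Leuschke \cite{BL}.

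\begin{example}
The symplectic involution of $M_2(\F)$ satisfies $x+x^*=\tr(x)$. With $T=\{x,x^*\}$ we get the adjugate solution $bx+bx^*=xb+x^*b$. It is standard only if the matrix $b$ is scalar.
\end{example}

To construct adjugate solutions in general we rewrite \eqref{e2} in terms of vectors. Let $A=\operatorname{End}(V)$. The involution is adjoint to a nondegenerate symmetric or skew-symmetric form $\langle\,,\rangle$ on $V$. Identify $A$ with $V\otimes V$ by $(y\otimes z)w=\langle z,w\rangle y$, so that $(y\otimes z)^*=\pm z\otimes y$. Introduce a vector variable $y_\xi$ for each of the $2m$ letters, and substitute $x_k=y_{x_k}\otimes y_{x_k^*}$. Linear functions of $x_k$ correspond bijectively to bilinear functions of these two vectors. We have $\xi=\epsilon_\xi\,y_\xi\otimes y_{\xi^*}$ with $\epsilon_\xi=\pm1$. Set
\[
f_\xi(w)=\epsilon_\xi\langle y_{\xi^*},G_\xi w\rangle,\qquad g_{\eta^*}(v)=\pm\langle v,F_\eta y_\eta\rangle,
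\]
the last sign being chosen so that $\langle v,F_\eta\eta w\rangle=g_{\eta^*}(v)\langle w,y_{\eta^*}\rangle$. The multilinear solutions of \eqref{e2} on $A$ then correspond bijectively to the solutions of
\begin{equation}\label{vec}
\sum_{\zeta\in K^*}g_\zeta(v)\langle w,y_\zeta\rangle=\sum_{\xi\in L}\langle v,y_\xi\rangle f_\xi(w).
\end{equation}
Here $f_\xi$ is any multilinear form in $w$ and all the $y$'s except $y_\xi$, and $g_\zeta$ is any multilinear form in $v$ and all the $y$'s except $y_\zeta$.

The standard solutions correspond to the sums of the solutions
\begin{equation}\label{vst}
f_\xi=p\,\langle w,y_\zeta\rangle,\qquad g_\zeta=p\,\langle v,y_\xi\rangle\qquad(\xi\in L,\ \zeta\in K^*,\ \xi\ne\zeta),
\end{equation}
where $p$ is a multilinear form in the remaining $y$'s. Indeed, put $\eta=\zeta^*$. If $\eta=\xi$, then \eqref{vst} says that $F_\xi=G_\xi=\pm p$ is scalar. Otherwise $\eta$ and $\xi$ have different variables. Then $p=\pm\langle y_{\xi^*},p_{\eta\xi}y_\eta\rangle$ for a unique multilinear $p_{\eta\xi}$, and with the appropriate sign \eqref{vst} says that $F_\eta=\xi p_{\eta\xi}$ and $G_\xi=p_{\eta\xi}\eta$.

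Let $T=\{\xi_0,\dots,\xi_{n-1}\}\subseteq\Omega$, $a\in V$, $\gamma\in V^*$, and let $h$ be a product of linear forms, one in each $y_\xi$ with $\xi\notin T$. We claim that there is an adjugate solution with
\begin{equation}\label{vadj}
f_{\xi_i}(w)=(-1)^ih\,\gamma(w)\det(a,y_{\xi_0},\dots,\widehat{y_{\xi_i}},\dots,y_{\xi_{n-1}}),\qquad f_\xi=0\ \ (\xi\notin T).
\end{equation}
Write $h=h_1h_2$, where $h_1$ collects the factors belonging to variables that occur in $T$. Define $c_{\xi_i}$ by
\[
\epsilon_{\xi_i}\langle y_{\xi_i^*},c_{\xi_i}w\rangle=(-1)^ih_1\det(w,y_{\xi_0},\dots,\widehat{y_{\xi_i}},\dots,y_{\xi_{n-1}}).
\]
Cramer's rule shows that $\sum\xi c_\xi$ is the scalar $h_1\det(y_{\xi_0},\dots,y_{\xi_{n-1}})$. Taking $bw=h_2\gamma(w)a$ we obtain \eqref{vadj}. For this solution both sides of \eqref{vec} are equal to
\begin{equation}\label{value}
h\,\gamma(w)\langle v,a\rangle\det(y_{\xi_0},\dots,y_{\xi_{n-1}}).
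\end{equation}

\subsection{Homology along the diagonal}
The complex that represents \eqref{vec} need not be acyclic where $v$ and $w$ are proportional. We first study its local model.

Let $N$ be a vector space of dimension $g\ge1$, let $B=\operatorname{Sym}(N^*)$, and let $t\in N\otimes N^*\subseteq N\otimes B$ be the canonical element. Consider the complex of free $B$-modules
\[
E=\bigotimes_{\xi\in\Omega}\bigl[B\xrightarrow{\ t\ }N\otimes B\bigr],\qquad E_q=P_q(N)\otimes B,\qquad P_q(N)=\bigoplus_{T\subseteq\Omega,\ |T|=q}N^{\otimes(\Omega\setminus T)}.
\]
Let $Y_q(N)\subseteq P_q(N)$ be the space of cycles with constant coefficients. View the factor $N$ indexed by $\xi$ as the space of linear functions of a variable $y_\xi\in N^*$. Then $Y_1(N)$ is the space of multilinear relations $\sum_{\xi\in\Omega} f_\xi y_\xi=0$. We write $\mathrm D^jN=(\operatorname{Sym}^jN^*)^*$.

The following lemma is a multilinear form of the exactness of the Eagon--Northcott and Buchsbaum--Rim complexes \cite[Appendix A2.6]{Eis}. We include a proof of the version that we need.

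\begin{lemma}\label{local}
Let $q\ge1$.
\begin{enumerate}
\item[(a)] $H_q(E)$ is annihilated by $N^*$, and setting $t=0$ identifies it with $Y_q(N)$.
\item[(b)] $Y_q(N)$ has a finite $GL(N)$-equivariant resolution whose $j$-th term, $j\ge0$, is $P_{q+g+j}(N)\otimes\mathrm D^jN\otimes\bigwedge^gN$.
\item[(c)] For $q=1$, on the summand indexed by $T=\{\xi_0,\dots,\xi_g\}$ the augmentation is a nonzero scalar multiple of the map that sends $h\otimes\omega$ to the relation
\[
f_{\xi_i}=(-1)^ih\,\omega(y_{\xi_0},\dots,\widehat{y_{\xi_i}},\dots,y_{\xi_g}),\qquad f_\xi=0\ \ (\xi\notin T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Grade $E$ by placing $P_q(N)$ in internal degree $q$, and let $\mathfrak m=N^*B$. Away from the origin $t$ is a split injection, so $H_q(E)$ has finite length for $q\ge1$. The only nonzero local cohomology module of $B$ is $I=H^g_{\mathfrak m}(B)$. It lives in degrees $\le-g$, and $I_{-g-j}=\mathrm D^jN\otimes\bigwedge^gN$. The two spectral sequences for the local cohomology of $E$ therefore give natural graded isomorphisms
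\[
H_q(E)\cong H_{q+g}(E\otimes_BI),\qquad q\ge1.
\]
The left side lives in degrees $\ge q$ and the right side in degrees $\le q$. So both are concentrated in degree $q$, which proves (a).

The part of $E\otimes_BI$ of internal degree $q$ has the terms listed in (b). Its homology at the $j$-th term is the degree $q$ part of $H_{q+j}(E)$. This is $Y_q(N)$ for $j=0$ and zero for $j>0$, which proves (b).

If $\Omega=T$, then (b) says that $\bigwedge^gN\cong Y_1(N)$. So $Y_1(N)$ is spanned by Cramer's relation, and (c) holds. In general, the complex for $T$ tensored with $N^{\otimes(\Omega\setminus T)}$ is a subcomplex of $E$, and (c) follows by naturality.
\end{proof}

\begin{remark}\label{onesided}
Apply the lemma with $N=V$ and with $L$ or $K^*$ in place of $\Omega$. It shows that the one-sided solutions of \eqref{vec} are sums of multiples of Cramer's relations among $n+1$ of the vectors $y_\xi$. This is the analogue of \cite[Proposition 3.2]{BS}.
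\end{remark}

Now let $\PP=\PP(V)$ and $X=\PP\times\PP$, with points represented by pairs $(v,w)$. For a letter $\xi$, identify $V$ with the space of linear functions of $y_\xi$ through $u\mapsto\langle u,y_\xi\rangle$. Let $\cC_\xi$ be the two-term complex with $V\otimes\cO$ in degree $0$, which in degree $1$ has the summand $\cO(-1,0)$ if $\xi\in L$ and the summand $\cO(0,-1)$ if $\xi\in K^*$. These are mapped to $V\otimes\cO$ by $v$ and by $-w$, respectively. Put
\[
\cK=\Bigl(\bigotimes_\xi\cC_\xi\Bigr)\otimes\cO(1,1).
\]
This complex is linear. Just as in Lemma \ref{model}(a), $\Sol(\cK)$ is the space of solutions of \eqref{vec}, $\St(\cK)$ is spanned by the solutions \eqref{vst}, and $\Sol(\cK')$ and $\Sol(\cK'')$ consist of the one-sided solutions.

\begin{lemma}\label{span}
$\HH_1(\cK)$ is spanned by the images of the adjugate solutions \eqref{vadj}.
\end{lemma}

\begin{proof}
\emph{Step 1: the homology sheaves.}
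Let $\cQ=(V\otimes\cO)/\cO(-1)$ on $\PP$, and let $\cQ_1,\cQ_2$ be its two pullbacks to $X$. For $\xi\notin\Omega$ the complex $\cC_\xi$ resolves one of the bundles $\cQ_1$, $\cQ_2$, $V\otimes\cO$. Let $\cE$ be the tensor product of these bundles. For $\xi\in\Omega$, dividing by $\cO(0,-1)$ in both degrees gives a quasi-isomorphism from $\cC_\xi$ to $\cD=[\cO(-1,0)\to\cQ_2]$. We thus have a quasi-isomorphism
\[
\cK\longrightarrow\cD^{\otimes\Omega}\otimes\cE(1,1).
\]
Off the diagonal the differential of $\cD$ is a locally split injection, so $\cK$ is acyclic there. The diagonal is covered by the charts $\ell(v)=\ell(w)=1$, $0\ne\ell\in V^*$. On such a chart put $N=\ker\ell$, and use the coordinates $w$ and $t=v-w\in N$. Then $\cQ_2\cong N\otimes\cO$, and $\cD^{\otimes\Omega}$ is the pullback of $E$ under the flat map $(w,t)\mapsto t$.

Identify the diagonal with $\PP$. By Lemma \ref{local}(a), $\cH_q(\cK)$ is an $\cO_\PP$-module for $q\ge1$, and restriction of cycles to the diagonal gives an isomorphism
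\begin{equation}\label{Hq}
\cH_q(\cK)\cong Y_q(\cQ)\otimes\cE|_\PP(2-q).
\end{equation}
Here $Y_q(\cQ)\subseteq P_q(\cQ)$ are the bundles associated with $\cQ$ and the representations $Y_q(N)\subseteq P_q(N)$. By Lemma \ref{local}(b), this sheaf has a finite resolution with terms
\[
\cP_{q,j}=P_{q+n-1+j}(\cQ)\otimes\mathrm D^j\cQ\otimes{\textstyle\bigwedge^{n-1}}\cQ\otimes\cE|_\PP(2-q),\qquad j\ge0.
\]

\emph{Step 2: regularity.}
Recall that a coherent sheaf $\cF$ on $\PP$ is $r$-regular if $H^i(\cF(r-i))=0$ for all $i>0$, and that it is then also $(r+1)$-regular \cite[Lecture 14]{Mum}. Extensions of $r$-regular sheaves are $r$-regular, and so is the quotient of an $r$-regular sheaf by an $(r+1)$-regular subsheaf. The sequence
\begin{equation}\label{euler}
0\to\cF(-1)\to V\otimes\cF\to\cQ\otimes\cF\to0
\end{equation}
thus shows that tensoring with $\cQ$ preserves $r$-regularity. The kernel of the surjection $\mathrm D^jV\otimes\cO\to\mathrm D^j\cQ$ has a filtration with quotients $(\mathrm D^{j-i}\cQ)(-i)$, $1\le i\le j$. By induction on $j$, $\mathrm D^j\cQ$ is $j$-regular. Since $\bigwedge^{n-1}\cQ\cong\cO(1)$, it follows that $\cP_{q,j}$ is $(j+q-3)$-regular. By descending induction on $j$, so is its image in the resolution.

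In particular $\cH_q(\cK)$ is $(q-3)$-regular, so $H^{q-1}(\cH_q(\cK))=0$ for $q\ge2$. The spectral sequence $H^p(\cH_q(\cK))\Rightarrow\HH_{q-p}(\cK)$ then shows that the edge map
\begin{equation}\label{edge}
\HH_1(\cK)\to\Gamma\cH_1(\cK)
\end{equation}
is injective. Moreover, the kernel of $\cP_{1,0}\to\cH_1(\cK)$ is $(-1)$-regular and so has no $H^1$. Hence $\Gamma\cP_{1,0}\to\Gamma\cH_1(\cK)$ is onto.

\emph{Step 3: generators.}
The bundle $\cP_{1,0}$ is a direct sum over the $n$-element subsets $T$ of $\Omega$. The summand of $T$ is $(\bigwedge^{n-1}\cQ)(1)\cong\cO(2)$ tensored with one copy of $\cQ$ or $V\otimes\cO$ for each letter outside $T$. Since $\Gamma(\bigwedge^{n-1}\cQ)=\bigwedge^{n-1}V$, the map $\bigwedge^{n-1}V\otimes V^*\to\Gamma\cO(2)$ is onto. By \eqref{euler}, $V\otimes\Gamma\cF\to\Gamma(\cQ\otimes\cF)$ is onto for every $0$-regular $\cF$. The sections of this summand are therefore spanned by the images of the tensors $h\otimes\omega\otimes\gamma$, where $h$ and $\gamma$ are as in \eqref{vadj} and $\omega\in\bigwedge^{n-1}V$.

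As an alternating function of $n-1$ vectors, $\omega$ equals $\det(a,\cdot,\dots,\cdot)$ for some $a\in V$. By Lemma \ref{local}(c), the image of $h\otimes\omega\otimes\gamma$ in $\Gamma\cH_1(\cK)$ is, up to a nonzero scalar, the section of $Y_1(\cQ)\otimes\cE|_\PP(1)$ induced by the tuple \eqref{vadj}. On the other hand, under \eqref{edge} and \eqref{Hq} a solution of \eqref{vec} is sent to the section induced by its components $(f_\xi)_{\xi\in\Omega}$. So the images of the solutions \eqref{vadj} span $\Gamma\cH_1(\cK)$. As \eqref{edge} is injective, they span $\HH_1(\cK)$.
\end{proof}

\subsection{Reduction to standard, one-sided and adjugate solutions}
Together with Remark \ref{onesided}, the second main result solves \eqref{e2} completely.

\begin{theorem}\label{main2}
Let $A$ be a central simple algebra of degree $n\ge2$ with an involution of the first kind, let $S$ be a subset spanning $A$, and let $K,L$ be sets of letters.
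\begin{enumerate}
\item[(a)] Every solution of \eqref{e2} on $S$ is the sum of a standard solution, one-sided solutions, and finitely many adjugate solutions.
\item[(b)] All solutions of \eqref{e2} on $S$ are standard modulo one-sided identities if and only if $|L\cap K^*|<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each of the three types of solutions is preserved under multiplication by a scalar function of new variables. By Lemma \ref{red} it suffices to treat multilinear solutions on $A$. For a given $T$, the admissible families $(c_\xi)$ are defined by linear equations, and \eqref{adj} is bilinear in $(c_\xi)$ and $b$. So the span of the multilinear adjugate solutions commutes with extension of scalars, and we may assume that $\F$ is algebraically closed. By Lemma \ref{span}, after subtracting adjugate solutions we obtain a solution whose class lies in $\ker\theta$. By Lemma \ref{key}(c) it is standard modulo one-sided identities.

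(b) If $|\Omega|<n$, there are no adjugate solutions, and (a) applies. Let $|\Omega|\ge n$. By Remark \ref{flat} it is enough to find a solution of \eqref{vec} that is not a sum of solutions \eqref{vst} and one-sided solutions. Fix $v=w\ne0$, and choose coordinates $y^{(1)},\dots,y^{(n)}$ on $V$ with $y^{(1)}=\langle v,y\rangle$. For every such sum, both sides of \eqref{vec} lie in the square of the ideal generated by all $y_\xi^{(1)}$. Take the solution \eqref{vadj} with $\gamma(v)\langle v,a\rangle\ne0$ and $h=\prod_{\xi\notin T}y_\xi^{(2)}$. Its value \eqref{value} is a nonzero polynomial, homogeneous of degree one in the coordinates $y_\xi^{(1)}$. So it does not lie in that square.
\end{proof}

\begin{corollary}\label{skew}
Let $\operatorname{char}(\F)\ne2$, $\varepsilon=\pm1$, and let $S$ span $U=\{x\in A\mid x^*=\varepsilon x\}$. Every solution of \eqref{e1} on $S$ is the sum of a standard solution, one-sided solutions, and finitely many solutions whose only nonzero functions are
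\[
F_k=\varepsilon bc_k^*,\qquad G_k=c_kb\qquad(k\in M).
\]
Here $M\subseteq K\cap L$ and $n/2\le|M|\le n$, each $c_k$ is multilinear in the $x_j$ with $j\in M\setminus\{k\}$, the sum $\sum_{k\in M}x_kc_k$ is scalar-valued on $U$, and $b$ is a function of the $x_j$ with $j\notin M$.
\end{corollary}

\begin{proof}
By Lemma \ref{red} we may assume that the solution is multilinear on $U$. Substituting $\frac12(x_k+\varepsilon x_k^*)$ for each $x_k$ gives a solution of \eqref{e2} on $A$, in which each index in $K$ or $L$ is replaced by both of its letters. The original solution is recovered by restricting to $U$ and setting $F_k=F_{x_k}+\varepsilon F_{x_k^*}$, $G_l=G_{x_l}+\varepsilon G_{x_l^*}$. This operation preserves standard and one-sided solutions. It takes \eqref{adj} to a solution of the stated form, where $M$ indexes the variables of $T$ and $c_k=c_{x_k}+\varepsilon c_{x_k^*}$, with $c_\xi=0$ for $\xi\notin T$. Now apply Theorem \ref{main2}(a).
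\end{proof}

\subsection{An application: Prime rings}\label{subprime}
Let $R$ be a noncommutative prime ring with maximal left ring of quotients $Q$ and extended centroid $C$. Functions now take values in $Q$, and ``central'' means ``in $C$''. We use the following known facts.

If $R$ satisfies a polynomial identity, then by Posner's theorem $C$ is the field of fractions of the center of $R$, and $Q=RC$ is a central simple $C$-algebra. Its degree is denoted by $\deg(R)$. Otherwise we put $\deg(R)=\infty$. In that case \eqref{e1} has only standard solutions on $R$ and on every noncommutative Lie ideal of $R$ (\cite{Bei}, \cite[Corollaries 5.12 and 5.16]{FIbook}). If moreover $R$ has an involution and $\operatorname{char}(R)\ne2$, then \eqref{e2} has only standard solutions on $R$ (\cite[Theorem 3.1]{BM}; see also \cite[Chapter 5]{FIbook}).

\begin{corollary}\label{prime}
Let $R$ be a noncommutative prime ring.
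\begin{enumerate}
\item[(a)] Every solution of \eqref{e1} on $R$ is standard modulo one-sided identities.
\item[(b)] If $\deg(R)\ge3$, the same holds on every noncommutative Lie ideal of $R$. Such a Lie ideal is a $d$-free subset of $Q$ whenever $\deg(R)\ge d$.
\item[(c)] Let $R$ have an involution and $\operatorname{char}(R)\ne2$. Every solution of \eqref{e2} on $R$ is standard modulo one-sided identities, except when the involution is of the first kind and $\deg(R)\le|L\cap K^*|$. In the exceptional case the solutions are those of Theorem \ref{main2}(a), with $A=Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the facts above we may assume that $\deg(R)<\infty$. Take $A=Q$ and $\F=C$. Since $R$ spans $A$, (a) follows from Theorem \ref{main1}. A noncommutative Lie ideal contains $[J,R]$ for some nonzero ideal $J$ of $R$ \cite[Chapter 1]{Her}. As $JC=A$, its span contains $[A,A]$. So (b) follows from Example \ref{ex}(1), Theorem \ref{main1} and Corollary \ref{free}.

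For an involution of the first kind, (c) is Theorem \ref{main2}. For one of the second kind, pick a central $z\in R$ with $z^*\ne z$. From
\[
(zx,(zx)^*)-z^*(x,x^*)=((z-z^*)x,0)
\]
we see that the pairs $(x,x^*)$, $x\in R$, span $A\oplus A$ over $C$. Repeat the proof of Lemma \ref{red} with the surjection $\pi:E\to A\oplus A$ given by $x\mapsto(x,x^*)$ on the basis $R$, and with a splitting $E=A\oplus A\oplus\ker\pi$. A solution breaks up into $3^m$ components, and in each of them at most one letter of each variable survives. Each component is therefore a sum of terms $\mu\Psi$, where $\Psi$ is a multilinear solution of an identity \eqref{e1} on $A$, evaluated at the surviving letters. Theorem \ref{main1} applies to each $\Psi$.
\end{proof}

The corresponding result on $d$-freeness of Lie ideals in \cite[Corollary 5.16]{FIbook} requires $\deg(R)\ge d+1$. The condition $\deg(R)\ge3$ in (b) cannot be dropped, by Example \ref{ex}(3).

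\end{document}
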